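\documentclass[11pt]{article}

\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\rmod}{Rmod}
\DeclareMathOperator{\propermod}{pmod}
\DeclareMathOperator{\Fmod}{Fmod}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Span}{Span}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fx}{\mathfrak x}
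\newcommand{\Te}{\widetilde T^{\,e}}
\newcommand{\A}{\mathbb A}
\newcommand{\R}{\mathcal R}
\newcommand{\J}{\mathcal J}
\newcommand{\Gl}{\mathcal G_l}
\newcommand{\Gr}{\mathcal G_r}
\newcommand{\Glr}{\mathcal G_{lr}}

\title{Determinacy and Modality by Counting Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the two principal theorems of Svoray on determinacy and modality. For matrices of power series, a prime-avoidance lemma and one dimension count show that finite determinacy is equivalent to finite codimension of the tangent image. The same argument covers all four standard group actions over every field, so it also settles the one-sided cases over finite fields that had remained open. The results on contact determinacy and determinantal ideals follow. For isolated hypersurface singularities, we deduce the equality of proper and right modality from Grothendieck's connectedness theorem, working directly in a jet space, and recover the uniform bounds at fixed modality.
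\end{abstract}

\section{Introduction}\label{sec:introduction}

A germ is finitely determined when one of its Taylor polynomials already fixes its equivalence class. In characteristic zero this can be tested infinitesimally: the image of the differential of the orbit map, called the tangent image, must have finite codimension. Greuel--Pham showed that, for matrices of power series, this condition is sufficient over any field \cite{GP18}. They also showed that orbit maps can be inseparable in positive characteristic, which breaks the classical proof of necessity.

Necessity was conjectured in \cite{GP19} for left--right equivalence, and in \cite[Conjecture~3.1.16]{GLS} for four group actions. Following special cases in \cite{GP19,PMM}, Svoray \cite{Sv} proved the conjecture apart from the one-sided actions over finite fields, which he treated in a range of dimensions. The following is \cite[Theorem~1.1]{Sv} with that restriction removed.

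\begin{theorem}\label{thm:intro-matrix}
Let $K$ be any field, let $R=K[[x_1,\ldots,x_s]]$ with $s\ge1$ and maximal ideal $\m$, and let $A$ be an $m\times n$ matrix with entries in $\m$. Let $G$ be one of the groups $\R=\Aut_K(R)$, $\Gl=\GL_m(R)\rtimes\R$, $\Gr=\GL_n(R)\rtimes\R$, and $\Glr=(\GL_m(R)\times\GL_n(R))\rtimes\R$. For $1\le t\le\min(m,n)$, write $I_t(A)$ for the ideal of $t\times t$ minors and put $c_t=(m-t+1)(n-t+1)$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $A$ is finitely $G$-determined if and only if its $G$-tangent image has finite codimension; see Theorem~\ref{thm:criterion}.
\item A proper ideal $I$ with $\dim R/I>0$ is finitely contact determined if and only if $R/I$ is an isolated complete-intersection singularity; see Corollary~\ref{cor:icis}.
\item If $A$ is finitely $G$-determined, then $\height I_t(A)=\min\{s,c_t\}$ for every $t$; see Theorem~\ref{thm:det}.
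\item In that case $R/I_t(A)$ is Cohen--Macaulay. It is reduced if $c_t<s$, and a normal domain if $c_t\le s-2$; see Theorem~\ref{thm:det}.
\end{enumerate}
\end{theorem}

The proof of (i) in \cite{Sv} has three separate parts. The left--right action is treated by stratified transversality, using Poonen's closed-point sieve over finite fields. The one-sided actions require maps to Grassmannians and two kinds of gauges. The pure right action requires Gr\"obner degenerations and critical-value ideals.

We replace all three by one argument. If the tangent image of a polynomial matrix $A$ has infinite codimension, then the tangent map fails to be surjective along a curve. The values of $A$ on this curve sweep out a one-parameter family of orbits. Taking a value in that family, with non-surjective tangent map, is an invariant condition of codimension at least $s$ on first-order jets. A suitable high-order perturbation of $A$ avoids this condition away from the origin, and so is not equivalent to $A$. Prime avoidance produces such a perturbation over any field.

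The other principal result of \cite{Sv}, its Theorem~1.2, concerns isolated hypersurface singularities. It relates the Milnor number $\mu$, the essential corank $c$, and the Frobenius, proper, and right modalities. We recall the definitions in Section~\ref{sec:modality}.

\begin{theorem}[Modality and uniform bounds]\label{thm:intro-hypersurface}
Let $K$ be algebraically closed of characteristic $p>0$, and let $f\in\m^2$ have finite Milnor number.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $\Fmod(f)\le\propermod(f)=\rmod(f)$; see Theorem~\ref{thm:modality}.
\item $\mu(f)+c(f)\le p^{c(f)}(\Fmod(f)+1)$ and $\mu(f)\le p^{\,2+\sqrt[3]{6\rmod(f)}}(\rmod(f)+1)$; see Theorem~\ref{thm:bounds}.
\item If $\rmod(f)\le D$, then the essential corank, Milnor number, multiplicity, right classification radius, and order of right determinacy of $f$ have bounds depending only on $p$ and $D$; see Corollary~\ref{cor:uniform}.
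\end{enumerate}
\end{theorem}

Here we keep Svoray's strategy of comparing Milnor strata by a purity statement. We compute orbit dimensions by counting equations, without integrating vector fields, and we prove purity in the jet space itself. The critical cover, its inseparable and local degrees, and the comparison of its strata with those of an unfolding are then unnecessary. The remaining two theorems in the introduction of \cite{Sv} are applications of such uniform bounds, and we do not revisit them.

\medskip
\textbf{Organization.} Section~\ref{sec:matrix} proves Theorem~\ref{thm:intro-matrix}, and Section~\ref{sec:modality} proves Theorem~\ref{thm:intro-hypersurface}. The two proofs share only Lemma~\ref{lem:sufficient}. No result of \cite{Sv} is used.

\section{Determinacy of matrices over any field}\label{sec:matrix}

In this section, we first fix notation and recall why the tangent-image criterion is sufficient. We then prove a general-position lemma, and deduce from it both the necessity of the criterion and the statements about ideals.

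Put $d=mn$. Let $V=\A^d_K$ be the space of $m\times n$ matrices, and let $M=V(R)$. Each of the four groups is $G=H(R)\rtimes\R$, where $H$ is $1$, $\GL_m\times1$, $1\times\GL_n$, or $\GL_m\times\GL_n$. The group $H$ and its Lie algebra $\fh\subseteq\Mat_m\times\Mat_n$ act on $V$ by
\[
 (h_1,h_2)\cdot C=h_1Ch_2^{-1},\qquad (\xi_1,\xi_2)C=\xi_1C-C\xi_2 .
\]
The matrices \emph{$G$-equivalent} to $A$ are the $h\cdot\varphi(A)$ with $h\in H(R)$ and $\varphi\in\R$. We call $A$ \emph{$k$-determined} if every member of $A+\m^{k+1}M$ is $G$-equivalent to it, and \emph{finitely $G$-determined} if this holds for some $k$.

For a matrix $C$ over a $K$-algebra $L$, let $\fh C$ denote the $L$-module $\{\xi C:\xi\in\fh\otimes L\}$. With $\partial_\nu=\partial/\partial x_\nu$, the \emph{extended tangent image} of $A$ is
\[
 \Te_A=\fh A+\sum_{\nu=1}^sR\,\partial_\nu A\subseteq M .
\]
The ordinary tangent image is $\fh A+\sum_\nu\m\,\partial_\nu A$. It has codimension at most $s$ in $\Te_A$, so we may work with $\Te_A$ throughout. The product and chain rules give
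\begin{equation}\label{eq:equivariance}
 \Te_{h\cdot\varphi(A)}=h\cdot\varphi(\Te_A).
\end{equation}

We need one property of $H$. It is open in the affine space $1+\fh$, and $1+\xi\in H$ fixes $C$ exactly when $\xi C=0$. Thus the stabilizer of $C$ is open in a translate of the kernel of $\xi\mapsto\xi C$. Over every field $L\supseteq K$ we therefore have
\begin{equation}\label{eq:orbit}
 \dim(H_L\cdot C)=\dim_L\fh C .
\end{equation}

The next lemma is a weak form of \cite[Theorem~3.2]{GP18}, with the same proof.

\begin{lemma}\label{lem:sufficient}
If $\m^bM\subseteq\Te_A$ with $b\ge1$, then $A$ is $2b$-determined.
\end{lemma}

\begin{proof}
Let $B\in A+\m^{2b+1}M$. Suppose that $A'$ is equivalent to $A$ and $B-A'\in\m^{b+q}M$ with $q\ge b+1$; initially $A'=A$ and $q=b+1$. By \eqref{eq:equivariance} we have $\m^bM\subseteq\Te_{A'}$. Hence $B-A'=\xi A'+\sum_\nu w_\nu\partial_\nu A'$, where $\xi$ and $w$ have entries in $\m^q$. The equivalent matrix $(1+\xi)\cdot A'(x+w)$ agrees with $B$ modulo $\m^{2q}$, and so modulo $\m^{b+q+1}$. Repeat with $q+1$. The transformation used at stage $q$ is the identity modulo $\m^q$, so the composites converge to an element of $G$ taking $A$ to $B$.
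\end{proof}

We record a matrix $B\in M$ together with its first derivatives as a morphism
\[
 \sigma_B=(B,\partial_1B,\ldots,\partial_sB):\Spec R\longrightarrow V^{s+1}.
\]
For a prime $\p\subseteq R$, we write $B(\p)$ for the image of $B$ over the residue field $\kappa(\p)$.

\begin{lemma}[General position]\label{lem:general}
Let $Y\subseteq V^{s+1}$ be a closed subset of codimension at least $c$. For every $A\in M$ and $N\ge1$, there is $B\in A+\m^NM$ such that every prime $\p\ne\m$ with $\sigma_B(\p)\in Y$ has height at least $c$.
\end{lemma}

\begin{proof}
Put $U=\Spec R\setminus\{\m\}$. Let $E_1,\ldots,E_r$ be the matrices whose only nonzero entry is a monomial of degree $N$ or $N+1$. At each $\p\in U$, the vectors $\sigma_{E_i}(\p)$ span $V(\kappa(\p))^{s+1}$. To see this in a given entry, choose $x_j\notin\p$ and put $v=x_j^N$. Then $\sigma_v=(v,*,\ldots,*)$, while $\sigma_{x_\nu v}-x_\nu\sigma_v$ has $v$ in the position of $\partial_\nu$ and zeros elsewhere.

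It follows that the morphism
\[
 \Phi:U\times\A^r\longrightarrow V^{s+1},\qquad
 \Phi=\sigma_A+\sum_it_i\sigma_{E_i},
\]
is flat: it is a surjection of vector bundles onto $U\times V^{s+1}$, followed by a translation and a projection. By going-down, every point of $W=\Phi^{-1}(Y)$ is a prime of height at least $c$ in $R[t_1,\ldots,t_r]$.

We specialize $t_r$ while keeping this property. Let $Q_1,\ldots,Q_l$ be the generic points of $W$, and put $\p_i=Q_i\cap R\ne\m$. In characteristic zero, set $a_j=j$ for $j\ge1$. In characteristic $p$, choose $u\in\m\setminus\bigcup_i\p_i$ by prime avoidance, and set $a_j=u^{pj}$. In both cases all partial derivatives of $a_j$ vanish. For $j\ne j'$, the difference $a_j-a_{j'}$ is a unit or a unit times a power of $u$, so it lies in no $\p_i$. Thus each $Q_i$ contains at most one of the elements $t_r-a_j$, and we can choose $b_r=a_j$ such that $t_r-b_r$ lies in no $Q_i$.

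A point of $W$ containing $t_r-b_r$ strictly contains some $Q_i$, so it has height at least $c+1$. By Krull's theorem, its image in $R[t_1,\ldots,t_r]/\langle t_r-b_r\rangle=R[t_1,\ldots,t_{r-1}]$ has height at least $c$. We may therefore repeat the step with the closed subset $W\cap\{t_r=b_r\}$ of $U\times\A^{r-1}$.

After $r$ steps, put $B=A+\sum_ib_iE_i$. The $b_i$ have zero derivatives, so $\sigma_B=\sigma_A+\sum_ib_i\sigma_{E_i}$. The closed subset of $U$ that remains is thus $U\cap\sigma_B^{-1}(Y)$, and its points have height at least $c$.
\end{proof}

\begin{remark}
The family $\Phi$ is the one in the usual proof of Thom's transversality theorem. Perturbing by $p$-th powers to control derivatives is a device of Poonen \cite{Poonen}, and it also appears in the Frobenius gauges of \cite{Sv}. Successive prime avoidance as a substitute for a generic choice is familiar from the theory of basic elements \cite{EE}. Both \cite{GP19} and \cite{Sv} transfer properties from a general perturbation back to a finitely determined germ. The new step below is the choice of $Y$, which is built from the germ itself.
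\end{remark}

\begin{theorem}\label{thm:criterion}
A matrix $A\in\m M$ is finitely $G$-determined if and only if $\dim_KM/\Te_A<\infty$.
\end{theorem}

\begin{proof}
A submodule of finite codimension contains some $\m^bM$, so Lemma~\ref{lem:sufficient} gives sufficiency. Suppose now that $A$ is $k$-determined and that $M/\Te_A$ has infinite dimension. By \eqref{eq:equivariance}, we may replace $A$ by its truncation in degree $k$. Then $A$ has entries in $P=K[x_1,\ldots,x_s]$.

The module $M/\Te_A$ is the completion at the origin of $V(P)/(\fh A+\sum_\nu P\,\partial_\nu A)$. Since it has infinite length, the support of this $P$-module contains an integral curve $Z=\Spec P/\q$ through the origin. By going-down there is a prime $\p$ of $R$ lying over $\q$. Then $\p\ne\m$, and $\p$ is in the support of $M/\Te_A$. Put $e=\dim\fh A(\p)$, so that $e<d$.

Let $X\subseteq V$ be the closure of the image of $H\times Z\to V$, $(h,z)\mapsto h\cdot A(z)$. This map factors through the map $(h,z)\mapsto(h\cdot A(z),z)$ to $V\times Z$. The image of the latter is irreducible, and its generic fiber over $Z$ is an orbit of dimension $e$ by \eqref{eq:orbit}. Hence $\dim X\le e+1$.

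Let $Y\subseteq V^{s+1}$ be the locally closed set of points $(C,C_1,\ldots,C_s)$ satisfying
\[
 C\in X,\qquad \dim\fh C=e,\qquad
 \dim\bigl(\fh C+\Span(C_1,\ldots,C_s)\bigr)<d .
\]
Over a geometric point $C$, the last condition says that all the $C_\nu$ lie in one hyperplane containing $\fh C$. These hyperplanes form a projective space of dimension $d-e-1$. Therefore
\[
 \dim Y\le(e+1)+(d-e-1)+s(d-1)=\dim V^{s+1}-s .
\]
Apply Lemma~\ref{lem:general} to the closure of $Y$, with $c=s$. The only prime of height $s$ is $\m$, so we obtain $B\in A+\m^{k+1}M$ such that $\sigma_B$ sends no nonmaximal prime into $Y$.

By determinacy, $B=h\cdot\varphi(A)$ for some $h$ and $\varphi$. Put $\p'=\varphi(\p)\ne\m$, and identify $\kappa(\p)$ with $\kappa(\p')$ by the $K$-isomorphism that $\varphi$ induces. Then $B(\p')=h(\p')\cdot A(\p)$, so $B(\p')\in X$ and $\dim\fh B(\p')=e$. By \eqref{eq:equivariance}, $\p'$ lies in the support of $M/\Te_B$, which is the third condition defining $Y$. Thus $\sigma_B(\p')\in Y$, a contradiction.
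\end{proof}

We turn to determinantal ideals and use three classical facts. The matrices of rank less than $t$ have codimension $c_t$ in $V$. For an $m\times n$ matrix $A$ over a Noetherian ring, a proper ideal $I_t(A)$ has height at most $c_t$ \cite{EN}. If equality holds and the ring is regular local, then the quotient is Cohen--Macaulay \cite{HE}.

\begin{theorem}\label{thm:det}
Let $A\in\m M$ be finitely $G$-determined and let $1\le t\le\min(m,n)$. Then $\height I_t(A)=\min\{s,c_t\}$, and $R/I_t(A)$ is Cohen--Macaulay. This ring is reduced if $c_t<s$, and a normal domain if $c_t\le s-2$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:general} to the set of $(C,C_1,\ldots,C_s)$ with $C$ of rank less than $t$. It gives a matrix $B$ equivalent to $A$ with $\height I_t(B)\ge\min\{s,c_t\}$. This height is invariant under equivalence, and the reverse inequality always holds. The quotient is Cohen--Macaulay by \cite{HE} if $c_t\le s$, and is Artinian otherwise.

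Now assume $c_t<s$. Let $\p\ne\m$ be a prime at which $A$ has rank exactly $t-1$. We claim that $R_\p/I_t(A)R_\p$ is regular. There are invertible matrices $h_1,h_2$ over $R_\p$ with
\[
 h_1Ah_2=\begin{pmatrix}1_{t-1}&0\\0&S\end{pmatrix},
\]
where the $c_t$ entries of $S$ lie in $\p R_\p$ and generate $I_t(A)R_\p$. Let $\lambda(C)$ be the lower right block of $h_1Ch_2$, reduced modulo $\p$. Then $\lambda$ kills $\fh A$, and $\lambda(\partial_\nu A)=(\partial_\nu S)(\p)$ by the product rule. Theorem~\ref{thm:criterion} gives $(\Te_A)_\p=M_\p$, so the matrices $(\partial_\nu S)(\p)$ span $\kappa(\p)^{c_t}$. In other words, the entries of $S$ have linearly independent gradients at $\p$. Derivations send $\p^2R_\p$ into $\p R_\p$, so these entries are independent in $\p R_\p/\p^2R_\p$. This proves the claim.

Every nonregular point of $\Spec R/I_t(A)$ is therefore $\m$ or, when $t\ge2$, a prime containing $I_{t-1}(A)$. Since $c_{t-1}\ge c_t+3$, the height formula shows that such points have codimension at least $\min\{s-c_t,3\}$ in $\Spec R/I_t(A)$. By Serre's criteria, this Cohen--Macaulay ring is reduced, and it is normal when $s-c_t\ge2$. A normal local ring is a domain.
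\end{proof}

Let $I\subseteq\m$ be minimally generated by $f_1,\ldots,f_r$. It is \emph{finitely contact determined} if, for some $k$, every ideal $\langle g_1,\ldots,g_r\rangle$ with $g_i-f_i\in\m^{k+1}$ equals $\varphi(I)$ for some $\varphi\in\R$. The quotient $R/I$ is an \emph{isolated complete-intersection singularity} (ICIS) if the $f_i$ form a regular sequence and $I+I_r\bigl((\partial_\nu f_i)\bigr)$ has finite colength.

\begin{corollary}\label{cor:icis}
If $\dim R/I>0$, then $I$ is finitely contact determined if and only if $R/I$ is an ICIS.
\end{corollary}

\begin{proof}
Both conditions hold for $I=0$, so let $r\ge1$ and let $A$ be the column of the $f_i$. Two minimal generating systems of an ideal of $R$ differ by an invertible matrix. Hence finite contact determinacy of $I$ is finite $\Gl$-determinacy of $A$. For this action $\Te_A=IR^r+\sum_\nu R\,\partial_\nu A$, so the support of $R^r/\Te_A$ is the zero set of $I+I_r\bigl((\partial_\nu f_i)\bigr)$. By Theorem~\ref{thm:criterion}, $I$ is finitely determined exactly when this ideal has finite colength. In that case Theorem~\ref{thm:det} gives $\height I=\min\{s,r\}$. Since $\height I<s$, the height is $r$, and the $f_i$ form a regular sequence.
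\end{proof}

\begin{remark}
Over infinite fields, the height formula and Corollary~\ref{cor:icis} are due to Greuel--Pham \cite{GP19}. The use of Serre's criteria in Theorem~\ref{thm:det} follows \cite{Sv}.
\end{remark}

\section{Milnor strata, modality, and boundedness}\label{sec:modality}

In this section, $K$ is algebraically closed of characteristic $p>0$. We compute the dimensions of right orbits and compare the dimensions of consecutive Milnor strata. The equality of the two modalities and the uniform bounds then follow.

For $g\in\m$, put $\Jac(g)=\langle\partial_1g,\ldots,\partial_sg\rangle$ and $\mu(g)=\dim_KR/\Jac(g)$. By Nakayama's lemma, the ideals $\Jac(g)+\m^i$ decrease strictly until they equal $\Jac(g)$. Hence, over any field, $\m^{\mu(g)}\subseteq\Jac(g)$ when $\mu(g)$ is finite, and
\begin{equation}\label{eq:milnor}
 \mu(g)\ge\ell\iff\dim R/(\Jac(g)+\m^\ell)\ge\ell .
\end{equation}

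Fix $f\in\m^2$ with $\mu=\mu(f)<\infty$. Fix $N\ge2\mu$, and put $\delta=\dim_KR/\m^{N+1}$. We identify $\J_N=\m/\m^{N+1}$ with the polynomials of degree at most $N$ without constant term, and we write $f$ also for its $N$-jet. The connected group $\R_N$ of $N$-jets of coordinate changes has dimension $s(\delta-1)$ and acts on $\J_N$. The right side of \eqref{eq:milnor} is a rank condition on the $\ell$-jet of $g$. Thus the sets
\[
 W_\ell=\{g\in\J_N:\mu(g)\ge\ell\},\qquad 0\le\ell\le\mu+1,
\]
are closed and invariant. The complement of $W_1$ is a single orbit. Together with Lemma~\ref{lem:sufficient}, this shows that all germs whose jets lie outside $W_{\mu+1}$ are right $N$-determined. So $N$ is sufficiently large for $f$ in the sense of \cite{GN}.

\begin{definition}\label{def:modalities}
A \emph{Rosenlicht stratification} of $\J_N$ is a finite partition into invariant locally closed subvarieties $X_a$ that have geometric quotients $\pi_a$. The \emph{right modality} $\rmod(f)$ is the minimum of $\max_a\dim\pi_a(U\cap X_a)$ over the open neighborhoods $U$ of $f$. It depends neither on the stratification nor on $N$ \cite[\S2]{GN}.

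Let $g_1,\ldots,g_b$ represent a basis of $\m/\m\Jac(f)$, and put $F_t=f+\sum_jt_jg_j$. The \emph{proper modality} $\propermod(f)$ is the dimension at $0$ of $\{t\in\A^b:\mu(F_t)=\mu\}$.

Let $S=K[[x_1^p,\ldots,x_s^p]]$ be the ring of $p$-th powers. Following \cite{Sv}, put $A_F(f)=S/(S\cap\m\Jac(f))$. The \emph{Frobenius modality} is $\Fmod(f)=\dim_KA_F(f)-1$.
\end{definition}

\begin{lemma}\label{lem:orbits}
Let $g\in\J_N$ have Milnor number $\ell$, where $1\le\ell\le\mu$. Then the orbit of $g$ has dimension $\delta-s-\ell$, and the orbit map is separable.
\end{lemma}

\begin{proof}
The ideal $J=\Jac(g)$ is $\m$-primary with $s$ generators, which therefore form a regular sequence. Hence $J/J^2$ is free of rank $s$ over $R/J$. So $J^2$ has colength $(s+1)\ell$ and $\m J$ has colength $\ell+s$. Both ideals contain $\m^{N+1}$. The differential of the orbit map has image $\m J/\m^{N+1}$, of dimension $\delta-s-\ell$.

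Consider the elements $x\mapsto x+w$ of $\R_N$ with all $w_\nu\in J$. They form an open subset of a vector space of dimension $s(\delta-\ell)$. By Taylor expansion, the orbit map sends this set into $g+J^2/\m^{N+1}$, which has dimension $\delta-(s+1)\ell$. The fiber through the identity thus has dimension at least $(s-1)\delta+\ell$, and it lies in the stabilizer. So the orbit has dimension at most
\[
 s(\delta-1)-(s-1)\delta-\ell=\delta-s-\ell .
\]
Orbits are smooth, so equality holds and the differential maps onto the tangent space of the orbit. This is separability.
\end{proof}

We use Grothendieck's connectedness theorem in the following form; see \cite[Exp.~XIII, 2.1]{SGA2} and \cite[Chapter~19]{BS}. \emph{Let $B$ be a complete Noetherian local domain and let $\mathfrak a$ be a proper ideal generated by $s$ elements. If $\Spec B/\mathfrak a$ is the union of two proper closed subsets, then their intersection has dimension at least $\dim B-s-1$.}

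\begin{lemma}[Purity]\label{lem:purity}
For $1\le\ell<\mu$, we have $\dim_fW_{\ell+1}\ge\dim_fW_\ell-1$.
\end{lemma}

\begin{proof}
Let $T$ be an irreducible component of $W_\ell$ through $f$ of dimension $e=\dim_fW_\ell$. We may assume $T\not\subseteq W_{\ell+1}$. Let $O$ be a quotient of $\widehat{\mathcal O}_{T,f}$ by a minimal prime, with $\dim O=e$. By going-down, the zero ideal of $O$ lies over the generic point of $T$. Let $F\in\langle x\rangle^2O[x]$ be the tautological polynomial, and put
\[
 C=O[[x]]/\langle\partial_1F,\ldots,\partial_sF\rangle,\qquad
 \fx=\langle x_1,\ldots,x_s\rangle C .
\]
Modulo the maximal ideal of $O$, the $\partial_\nu F$ form a regular sequence of colength $\mu$. Hence $C$ is finite and flat over $O$ \cite[Theorem~8.4 and Corollary to Theorem~22.5]{Mat}, and so is free of rank $\mu$. As $C/\fx=O$, the closed set $\Sigma=\Spec C/\fx$ is an irreducible component of $\Spec C$.

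Let $\q\in\Spec O=\Sigma$ be a point not lying over $W_{\ell+1}$. Then $F$ has Milnor number $\ell$ over $\kappa(\q)$, so $(C/\fx^i)\otimes_O\kappa(\q)$ has dimension $\ell$ for every $i\ge\ell$. Taking $\q=0$ shows that these $O$-modules $C/\fx^i$ have rank $\ell<\mu$. Thus $\fx$ is not nilpotent, and $\Spec C$ has components other than $\Sigma$. Let $\Sigma'$ be their union. The connectedness theorem for $B=O[[x]]$ gives $\dim(\Sigma\cap\Sigma')\ge e-1$.

It remains to show that no point $\q$ as above lies on $\Sigma'$. For $i\ge\ell$, the module $(C/\fx^i)_\q$ has rank $\ell$ and is generated by $\ell$ elements over the domain $O_\q$, so it is free of rank $\ell$. The surjection $(C/\fx^{\ell+1})_\q\to(C/\fx^\ell)_\q$ is therefore an isomorphism. By Nakayama's lemma, $\fx^\ell$ vanishes in the local ring of $\Spec C$ at the point $\q\in\Sigma$. So $\Sigma$ is the only component through this point. Hence $\Sigma\cap\Sigma'$ lies over $W_{\ell+1}$, and the completed local ring of $W_{\ell+1}$ at $f$ has dimension at least $e-1$.
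\end{proof}

For $1\le\ell\le\mu$, put $\rho_\ell=\dim_fW_\ell-(\delta-s-\ell)$. Since $W_1=\m^2/\m^{N+1}$, Lemma~\ref{lem:purity} gives
\begin{equation}\label{eq:monotone}
 0=\rho_1\le\rho_2\le\cdots\le\rho_\mu .
\end{equation}

\begin{theorem}\label{thm:modality}
We have $\Fmod(f)\le\propermod(f)=\rmod(f)=\rho_\mu$.
\end{theorem}

\begin{proof}
Choose a Rosenlicht stratification with irreducible strata such that each $W_\ell$ is a union of strata. A small neighborhood $U$ of $f$ meets only the strata whose closures contain $f$. Each such stratum $X_a$ has a constant Milnor number $\ell\le\mu$. If $\ell=0$, its quotient is a point. Otherwise Lemma~\ref{lem:orbits} and \eqref{eq:monotone} give
\[
 \dim\pi_a(U\cap X_a)=\dim X_a-(\delta-s-\ell)\le\rho_\ell\le\rho_\mu .
\]
Equality holds, for every $U$, for the stratum that is dense in a largest component of $W_\mu$ through $f$. Hence $\rmod(f)=\rho_\mu$.

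The unfolding $F_t$ has $b=\mu+s-1$ parameters. The map $\R_N\times\A^b\to\J_N$, $(\varphi,t)\mapsto\varphi(F_t)$, has surjective differential at $(\mathrm{id},0)$. It is therefore smooth there, and preserves codimension under inverse image. Near that point, the inverse image of $W_\mu$ is $\R_N\times\{t:\mu(F_t)=\mu\}$. Thus
\[
 \mu+s-1-\propermod(f)=\delta-1-\dim_fW_\mu ,
\]
that is, $\propermod(f)=\rho_\mu$ for every choice of the $g_j$.

Finally, we may choose $\Fmod(f)$ of the $g_j$ in $S\cap\m$. Adding a linear combination of these to $f$ does not change its Jacobian ideal, so $\Fmod(f)\le\propermod(f)$.
\end{proof}

\begin{remark}
Over $\mathbb C$, the equality of the two modalities is a theorem of Gabrielov \cite{Gab}. In positive characteristic it was conjectured by Nguyen \cite{Ng} and proved in \cite{Sv} by means of Lazarsfeld's purity theorem for branched coverings \cite{Laz}. Lemma~\ref{lem:purity} adapts Lazarsfeld's idea of deriving purity from connectedness, with the zero section in the role of the diagonal. The substitution $x\mapsto x+w$ with $w_\nu\in\Jac(g)$ in Lemma~\ref{lem:orbits} comes from the classical determinacy arguments of Samuel and Tougeron.
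\end{remark}

By the splitting lemma \cite{GPf}, $f$ is right equivalent to $g(x_1,\ldots,x_c)+Q(x_{c+1},\ldots,x_s)$, where $Q$ is a quadratic form with invertible Hessian matrix, and $g$ and all its first and second partial derivatives vanish at the origin. The number $c=c(f)$ is the \emph{essential corank}, and $g$ is the \emph{residual germ}. The first inequality below is proved by Svoray's counting argument. The second comes from \eqref{eq:monotone} and needs no separate treatment in characteristic two.

\begin{theorem}\label{thm:bounds}
Put $r=\rmod(f)$. Then
\[
 \mu+c\le p^c(\Fmod(f)+1),\qquad
 \sum_{i\ge3}\binom ci\le r,\qquad
 \mu\le p^{\,2+\sqrt[3]{6r}}(r+1).
\]
\end{theorem}

\begin{proof}
All these quantities are invariant under right equivalence, so let $f=g+Q$. If $c=0$, then $\mu=1$ and the claims are clear. Assume $c\ge1$, and let $R'=K[[x_1,\ldots,x_c]]$, with maximal ideal $\m'$. We have $\mu(g'+Q)=\mu(g')$ for every $g'\in\m'$. Setting $x_{c+1}=\cdots=x_s=0$ maps $\m\Jac(f)$ onto $\m'\Jac(g)$.

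In particular, $R'/\m'\Jac(g)$ is a module over $A_F(f)$. It has dimension $\mu+c$ over $K$, and it is generated over $A_F(f)$ by the $p^c$ monomials with all exponents less than $p$. This proves the first inequality.

The same substitution shows that a basis of $\m'/\m'\Jac(g)$ remains independent in $\m/\m\Jac(f)$. Extending it to a basis gives $\propermod(g)\le\propermod(f)=r$. Now work with the jets and the numbers $\delta,\rho_\ell$ attached to $g$, in $c$ variables. Let $L$ be the linear space of jets whose first and second partial derivatives vanish at the origin. It contains $g$ and has codimension at most $c+\binom{c+1}2$. For $g'\in L$ we have $\Jac(g')\subseteq(\m')^2$. If $\mu(g')$ is finite, it is the multiplicity of the parameter ideal $\Jac(g')$, and so is at least the multiplicity $2^c$ of $(\m')^2$. Hence $2^c\le\mu$ and $L\subseteq W_{2^c}$. Theorem~\ref{thm:modality} and \eqref{eq:monotone} give
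\[
 r\ge\rho_{2^c}\ge\Bigl(\delta-1-c-\binom{c+1}2\Bigr)-(\delta-c-2^c)
 =\sum_{i\ge3}\binom ci .
\]
In particular $c(c-1)(c-2)\le6r$, so $c\le2+\sqrt[3]{6r}$. The third inequality follows from the first and $\Fmod(f)\le r$.
\end{proof}

An integer $N$ is a \emph{right classification radius} for $f$ if three conditions hold: $f$ is right $N$-determined, its orbit map on $N$-jets is separable, and the $K[[t]]$-algebra $R/\m^N\Jac(f)$, with $t$ acting as $f$, determines $f$ up to right equivalence. By the Mather--Yau theorem of Greuel--Pham \cite[Theorem~2.4]{GP17}, the last condition holds for $f\in\m^2$ whenever $\m^{\lfloor N/2\rfloor+2}\subseteq\m^2\Jac(f)$.

\begin{corollary}\label{cor:uniform}
Suppose $\rmod(f)\le D$, and put $\beta=\lfloor p^{\,2+\sqrt[3]{6D}}(D+1)\rfloor$. Then $c(f)\le2+\sqrt[3]{6D}$, $\mu(f)\le\beta$, and $\ord(f)\le\beta+1$. Moreover, $2\beta$ is a right classification radius for $f$, so $f$ is right $2\beta$-determined. The same bounds hold for the residual germ when $c(f)>0$.
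\end{corollary}

\begin{proof}
The bounds on $c$ and $\mu$ follow from Theorem~\ref{thm:bounds}. The inclusions $\m^\beta\subseteq\Jac(f)\subseteq\m^{\ord(f)-1}$ bound the multiplicity. For $N=2\beta$, the three conditions follow from Lemma~\ref{lem:sufficient}, Lemma~\ref{lem:orbits}, and the inclusion $\m^{\beta+2}\subseteq\m^2\Jac(f)$, respectively. The residual germ has the same Milnor number, so the same arguments apply to it.
\end{proof}

\end{document}
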